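\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A short elementary proof of Zhu's bound on the Poljak-R\"odl function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Poljak-R\"odl function $f(n)$ is the least chromatic number of a product of two $n$-chromatic graphs. Hedetniemi's conjecture, which Shitov disproved, asserted that $f(n)=n$. Zhu showed that the exponential graph $K_c^{G[K_q]}$ can have chromatic number close to $2c$, and deduced that $f(n)\le(\frac12+o(1))n$. His proof combines Shitov's theorem with Lov\'asz's theorem on Kneser graphs. This note gives a direct proof by one counting argument, which uses neither of these theorems and no topology. The hypotheses also become weaker: $G$ need only be triangle-free, and $q$ need only be polynomial in $|V(G)|$. Repeating the argument shows that $\chi(K_c^{G[K_q]})/c$ can be arbitrarily large.
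\end{abstract}

\section{Introduction}

In the \emph{product} $G\times H$ of two graphs, the vertices are the pairs in $V(G)\times V(H)$, and two pairs are adjacent when they are adjacent in both coordinates. Hedetniemi \cite{Hedetniemi} conjectured that the easy bound $\chi(G\times H)\le\min\{\chi(G),\chi(H)\}$ is always attained. The Poljak-R\"odl function \cite{PR},
$$f(n)=\min\{\chi(G\times H):\chi(G),\chi(H)\ge n\},$$
measures how far this is from the truth. See \cite{Survey} for a survey.

Shitov \cite{Shitov} refuted the conjecture by proving that $f(n)<n$ for large $n$. Tardif and Zhu \cite{TZ} showed that $n-f(n)$ tends to infinity, and He and Wigderson \cite{HW} showed that it grows linearly. Zhu \cite{Zhu,ZhuNote} then obtained $f(n)\le(\frac12+o(1))n$ from the following theorem, whose notation is recalled in Section~\ref{sec-exp}. If $G$ has $p$ vertices, girth $6$ and $\chi_f(G)\ge 8.1d$, and if $q\ge2^{p-1}p^2$ and $c=4q+2$, then both $G[K_q]$ and $K_{dc}^{G[K_q]}$ have chromatic number at least $2dc-2c+2$. The proof applies Shitov's theorem once for every $c$-subset of $\{1,\dots,dc\}$. This produces a colouring of a Kneser graph, to which Lov\'asz's theorem \cite{Lovasz} is applied.

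Shitov's argument was later simplified by Zhu \cite{ZhuSmall}, and better bounds on $f$ have been found with other graphs. Following the approach through wide colourings (see \cite{Wrochna}), where the chromatic number of one factor comes from a topological bound, Tardif \cite{Tardif} proved that $f(n)\le\lceil n/2\rceil+3$. A recent preprint of Raanes \cite{Raanes} uses equivariant topology to argue that $f(n)\le4$; according to Zeiss \cite{Zeiss}, a corrected form of that argument gives $f(n)\le5$. We do not improve these bounds. Our purpose is to prove Zhu's theorem in full by elementary means.

The proof, in Sections~\ref{sec-lower} and~\ref{sec-PR}, needs only two kinds of vertices of the exponential graph: some cliques and the injective maps. Several of its ingredients are borrowed. The graph $G[K_q]$, the cliques and the idea of counting in a product of lists are Shitov's, although his cliques use balls of radius two and ours use balls of radius one. A single injective map is used in \cite{ZhuSmall}. Claim~\ref{clm-count} is the standard estimate for an intersecting family with no common element, familiar from work on the Erd\H{o}s-Ko-Rado theorem, and He and Wigderson \cite{HW} make a very similar estimate in the exponential graph. The new steps are to join the injective maps directly to the cliques, and to choose the lists from the colours that each clique misses. The first removes the intermediate two-valued maps of the earlier proofs, and the second removes the Kneser graph.

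\section{Exponential graph}
\label{sec-exp}

Write $[c]=\{1,\dots,c\}$. For a graph $F$, the vertices of the \emph{exponential graph} $K_c^F$ of El-Zahar and Sauer \cite{ES} are all the maps $h:V(F)\to[c]$. Two maps are adjacent, written $h\sim h'$, when $h(z)\ne h'(z')$ for every ordered pair $z,z'$ of adjacent vertices of $F$. Giving $(z,h)$ the colour $h(z)$ shows that
\begin{equation}
\label{eq-product}
\chi(F\times K_c^F)\le c.
\end{equation}
We call $h(z)$ a \emph{value} of $h$, to distinguish it from the \emph{colour} that $h$ receives in a colouring of $K_c^F$. Maps with disjoint images are adjacent. So in a proper colouring, \emph{two maps of the same colour share a value}. A graph with a loop has chromatic number $\infty$.

The graph $G[K_q]$ has vertex set $V(G)\times[q]$, and distinct vertices $(x,i)$, $(y,j)$ are adjacent when $y$ lies in the closed neighbourhood $N[x]$ of $x$. An independent set of $G[K_q]$ projects injectively onto an independent set of $G$. Hence a fractional colouring of $G[K_q]$ projects to one that covers each vertex of $G$ at least $q$ times, and the fractional chromatic number $\chi_f$ satisfies
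\begin{equation}
\label{eq-blowup}
\chi(G[K_q])\ge\chi_f(G[K_q])\ge q\,\chi_f(G).
\end{equation}

\section{Lower bound for the exponential graph}
\label{sec-lower}

\begin{theorem}
\label{thm-lower}
Let $G$ be a triangle-free graph with $p\ge2$ vertices, and let $q,r,m$ be positive integers with $m^2\ge2rp^2$. Then
$$\chi\left(K_{r+2q}^{G[K_q]}\right)>2r-pm.$$
\end{theorem}

\begin{proof}
For $v\in V(G)$ and $t\in[r]$, define
$$
\mu_{v,t}(x,i)=
\begin{cases}
r+i, & \text{if $x=v$},\\
r+q+i, & \text{if $xv\in E(G)$},\\
t, & \text{if $x\notin N[v]$},
\end{cases}
$$
and let $Q_v=\{\mu_{v,t}:t\in[r]\}$. We also regard each injection $\phi:V(G)\to[r]$ as the map $(x,i)\mapsto\phi(x)$. Let $H$ be the subgraph of $K_{r+2q}^{G[K_q]}$ induced by these two kinds of maps. Each map in $H$ has at most $p$ values in $[r]$.

\begin{observation}
\label{ob-adj}
{\rm(a)} If $t\ne t'$, then $\mu_{v,t}\sim\mu_{v,t'}$.
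{\rm(b)} For every injection $\phi$ and every $v$, we have $\phi\sim\mu_{v,\phi(v)}$.
\end{observation}

For (a), the two maps agree on $N[v]\times[q]$, where they form a proper colouring because $G$ is triangle-free. Elsewhere they take the distinct values $t$ and $t'$, neither of which occurs on $N[v]\times[q]$. For (b), the only possible common value is $\phi(v)$. The map $\phi$ takes it only on $\{v\}\times[q]$, and $\mu_{v,\phi(v)}$ takes it only outside $N[v]\times[q]$. No edge joins these two sets.

Suppose that $H$ has a proper colouring that uses $k\le2r-pm$ colours. For each colour $s$, if some element of $[r]$ is a value of every map of colour $s$, fix one such element and call it the \emph{centre} of $s$.

By (a), $Q_v$ receives $r$ colours, so at most $r-pm$ colours are missing from $Q_v$. Deleting the centres of these colours from $[r]$ leaves at least $pm$ elements. Treating the $p$ vertices in turn, we can therefore choose pairwise disjoint $m$-sets $L_v\subseteq[r]$ such that $L_v$ contains no centre of a colour missing from $Q_v$. Let $\mathcal L$ be the set of the $m^p$ injections $\phi$ with $\phi(v)\in L_v$ for all $v$.

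\begin{claim}
\label{clm-centre}
A colour with a centre is not used on $\mathcal L$.
\end{claim}

Suppose that $\phi\in\mathcal L$ has colour $s$ and that $s$ has a centre. The centre is $\phi(v)$ for some $v$. It lies in $L_v$, so $s$ is the colour of some $\mu_{v,t}$. Then the centre is also a value of $\mu_{v,t}$, which forces $t=\phi(v)$. This contradicts (b).

\begin{claim}
\label{clm-count}
A colour with no centre is used on at most $p^2m^{p-2}$ maps in $\mathcal L$.
\end{claim}

Let $\phi\in\mathcal L$ have such a colour $s$. For each value $a$ of $\phi$, choose a map $h_a$ in $H$ that has colour $s$ and does not take the value $a$. Any map in $\mathcal L$ of colour $s$ shares a value $a$ with $\phi$, and shares a value $b\in[r]\setminus\{a\}$ with $h_a$. There are at most $p^2$ choices for $(a,b)$. As the lists $L_v$ are disjoint, at most $m^{p-2}$ maps in $\mathcal L$ take two given distinct values. This proves the claim.

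The two claims give $m^p\le kp^2m^{p-2}$. Thus $m^2\le kp^2<2rp^2$, a contradiction.
\end{proof}

\section{The Poljak-R\"odl function}
\label{sec-PR}

Zhu's theorem now follows by substitution. We state it with weaker hypotheses than in \cite{Zhu}, where $G$ has girth $6$ and $q\ge2^{p-1}p^2$. Indeed, $p\ge\chi_f(G)\ge8.1$ forces $p\ge9$, and then $2^{p-1}p^2\ge p^5/4$.

\begin{theorem}
\label{thm-main}
Let $d$ be a positive integer, and let $G$ be a triangle-free graph on $p$ vertices with $\chi_f(G)\ge8.1d$. If $q\ge p^5/4$ and $c=4q+2$, then both $G[K_q]$ and $K_{dc}^{G[K_q]}$ have chromatic number at least $2dc-2c+2$. Hence $f(2dc-2c+2)\le dc$.
\end{theorem}

\begin{proof}
Since $q\ge40$, we have
$$pq\ge q\,\chi_f(G)\ge8.1dq\ge2dc.$$
By (\ref{eq-blowup}), this gives the bound for $G[K_q]$. Put $r=dc-2q$ and $m=\lfloor4q/p\rfloor$. Then $m\ge2q/p$, so $m^2\ge4q^2/p^2\ge p^3q\ge2rp^2$. By Theorem~\ref{thm-lower},
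$$\chi\left(K_{dc}^{G[K_q]}\right)>2r-pm\ge2dc-8q=2dc-2c+4.$$
The last assertion follows from (\ref{eq-product}).
\end{proof}

To obtain the asymptotic bound we need, as in \cite{Zhu}, a graph $G$ for each $d$. By a theorem of Erd\H{o}s \cite{Erdos}, there are triangle-free graphs with arbitrarily small independence ratio $\alpha(G)/|V(G)|$, and hence with arbitrarily large fractional chromatic number. Fix $d\ge2$ and such a graph with $\chi_f(G)\ge8.1d$. Given a large $n$, take the least $q$ for which $c=4q+2\ge n/(2d-2)$. Then Theorem~\ref{thm-main} applies, and since $f$ is non-decreasing,
$$f(n)\le dc\le\frac{d}{2d-2}\,n+4d.$$
As $d$ is arbitrary, $f(n)\le(\frac12+o(1))n$.

\section{Repeating the argument}

This section is not needed for Theorem~\ref{thm-main}. Zhu \cite{Zhu} left open whether the exponential graphs above can have chromatic number much larger than twice the number of values. He also noted that his bound $(\frac12+o(1))n$ holds for the function
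$$\psi(n)=\min\{\chi(G\times H):\chi_f(G),\chi(H)\ge n\},$$
which is at least $f(n)$. The clique $Q_v$ arises from the constant maps by overwriting them on $N[v]\times[q]$. Overwriting repeatedly gives the following.

\begin{theorem}
\label{thm-iterate}
Let $G$ be a triangle-free graph with $p\ge2$ vertices, let $j\ge0$ be an integer, and let $q,r,m$ be positive integers with $m^2\ge(j+1)rp^2$. Then
$$\chi\left(K_{r+2jq}^{G[K_q]}\right)\ge r+j(r-pm).$$
Consequently, $\psi(n)=o(n)$.
\end{theorem}

\begin{proof}
Let $H_j$ be the subgraph of $K_{r+2jq}^{G[K_q]}$ induced by the maps with at most $p$ values in $[r]$. We prove the bound for $H_j$ by induction on $j$. The constant maps form an $r$-clique in $H_0$. Let $j\ge1$, and suppose that $H_j$ has a proper colouring that uses $k<r+j(r-pm)$ colours.

For each $v$, fix a proper colouring of $N[v]\times[q]$ by the $2q$ largest elements of $[r+2jq]$. For $h$ in $H_{j-1}$, let $h^v$ agree with this colouring on $N[v]\times[q]$ and with $h$ elsewhere. Then $h^v$ lies in $H_j$, and $h\sim g$ implies $h^v\sim g^v$. By induction, fewer than $r-pm$ colours are missing from the set of all the maps $h^v$. With this set in place of $Q_v$, and $H_j$ in place of $H$, define centres, lists $L_v$ and $\mathcal L$ as before. Claim~\ref{clm-count} holds with the same proof.

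Now let $s$ be a colour used on $\mathcal L$ that has a centre $a$, say $a\in L_v$. Then some $h^v$ has colour $s$. If $\phi\in\mathcal L$ has colour $s$, then $\phi(v)=a$ and $\phi\not\sim h^v$, so $\phi(x)=h^v(y,i)$ for some $x$, some $y\in N[x]$ and some $i$. This value is in $[r]$, so $y\notin N[v]$ and $x\ne v$. Thus $\phi$ takes the value $a$ and also a value of $h^v$ in $[r]\setminus\{a\}$. Hence $s$ is used on at most $pm^{p-2}$ maps in $\mathcal L$. Summing over all colours gives $m^2\le kp^2<(j+1)rp^2$, a contradiction.

For the consequence, fix $j\ge1$ and a triangle-free graph $G$ with $\chi_f(G)\ge2j^2$. Take $r=2jq$ and $m=\lceil p\sqrt{(j+1)r}\,\rceil$. For large $q$ we have $jpm\le r$, so $\chi(K_{4jq}^{G[K_q]})\ge2j^2q$. By (\ref{eq-product}) and (\ref{eq-blowup}), $\psi(2j^2q)\le4jq$. Since $\psi$ is non-decreasing, $\limsup\psi(n)/n\le2/j$ for every $j$.
\end{proof}

This does not settle the following question from \cite{Zhu}.

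\begin{question}
Does $\psi(n)$ tend to infinity with $n$?
\end{question}

\end{document}
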